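\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[The Loewner Embedding Problem]{The Loewner Embedding Problem in Operator-Valued Probability.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bauer, the reciprocal Cauchy transform of a compactly supported probability measure belongs to a chordal Loewner chain exactly when it is univalent. Jekel extended Loewner chains to distributions over a unital C$^*$-algebra $\B$ and showed that univalence remains necessary. We prove that it is sufficient if and only if $\B=\C$. Over every other algebra there are bi-Lipschitz counterexamples arbitrarily close to the identity map. Traciality does not restore the theorem: every free convolution square has a univalent transform, but a tracial one over $M_2(\C)$, built from $\mathbb Z_3*\mathbb Z_3$, belongs to no Loewner chain. In the positive direction, we show that over a finite-dimensional algebra the embeddable distributions are exactly the limits of monotone convolution arrays with uniformly small variances, and that all sufficiently high free convolution powers of a tracial matrix-valued distribution are embeddable.
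\end{abstract}
\maketitle

\section{Introduction}

The reciprocal Cauchy transform of a probability measure $\mu$ on $\R$ is the map
$$F_\mu(z)=\Big(\int_\R\frac{d\mu(t)}{z-t}\Big)^{-1}:\C^+\to\C^+ .$$
Composition of these maps defines Muraki's monotone convolution \cite{Mur}, by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. A chordal Loewner chain is a continuous path that starts at the identity and grows by such compositions. Bauer determined which measures can be reached in this way.

\begin{theorem}[\cite{Bau}]\label{bauer}
Let $\mu$ have mean zero and finite variance $T$. Then $F_\mu$ is univalent if and only if there are probability measures $\mu_{s,t}$, $0\le s\le t\le T$, of mean zero and variance $t-s$, such that $\mu_{0,t}=\mu_{0,s}\rhd\mu_{s,t}$ and $\mu_{0,T}=\mu$.
\end{theorem}

Franz, Hasebe and Schlei{\ss}inger removed the moment assumptions from the embedding theorem. They also found that univalence plays the part which infinite divisibility plays in Khintchine's limit theorem.

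\begin{theorem}[{\cite[Theorem 6.9]{FHS}}]\label{fhs}
If $F_\mu$ is univalent, then $\mu$ is a weak limit of convolutions $\mu_{n,1}\rhd\cdots\rhd\mu_{n,k_n}$ whose factors tend weakly to $\delta_0$, uniformly along the rows. Conversely, if such convolutions converge weakly to $\mu$ and the largest variance in the $n$th row tends to zero, then $F_\mu$ is univalent.
\end{theorem}

The variance condition is needed, since Soong and Hasebe \cite{SH} have shown that without it every probability measure is a limit. In this paper we decide whether univalence has the same meaning for operator-valued distributions.

In operator-valued probability the scalars are replaced by a unital C$^*$-algebra $\B$. The case $\B=M_k(\C)$ encodes joint distributions of several non-commuting variables. The transform $F_\mu$ becomes a non-commutative self-map of the matricial upper half-plane, and the maps that arise were characterized by Williams \cite{Wil}. Anshelevich and Williams \cite{AW} studied their composition semigroups. Jekel \cite{Jek} developed the Loewner theory, identified Loewner chains with processes having monotone independent increments, and proved that every member of a chain is biholomorphic onto its image. A radial counterpart of this last result is due to Schlei{\ss}inger \cite{Sch}. The converse is the \emph{embedding problem}: does every univalent $F_\mu$ belong to a Loewner chain? The scalar proof depends on the Riemann mapping theorem, and to our knowledge the question has not been decided for any $\B\neq\C$. Forn{\ae}ss and Wold \cite{FW} gave a negative answer to a different embedding problem, for expanding chains of maps from the ball into $\C^3$. Their obstruction is a failure of the Runge property, while ours are inequalities between moments.

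Our main result, Theorem \ref{main}, states that the embedding problem has a positive answer only for $\B=\C$. The counterexamples cannot even be approximated, in their first four moments, by monotone arrays with small variances. Since the distributions coming from random matrices and groups are tracial, one may ask whether the answer changes under that assumption. Theorem \ref{squares} shows that it does not. If $u$ and $v$ generate the two factors of $\mathbb Z_3*\mathbb Z_3$, then the $M_2(\C)$-valued distribution of
\begin{equation}\label{example}
\begin{pmatrix}0&u+v\\u^*+v^*&0\end{pmatrix}
\end{equation}
with respect to the group trace has a univalent transform and lies in no Loewner chain.

We complement these results with three criteria for embeddability. Theorem \ref{khintchine} is the form of Theorem \ref{fhs} that survives over finite-dimensional algebras, with embeddability in place of univalence. Proposition \ref{pure} shows that, when the Nevanlinna representation of $F_\mu$ is irreducible, embeddability is equivalent to free infinite divisibility. This yields distributions all of whose free convolution powers of order at least two are univalent and not embeddable. Theorem \ref{high} shows that this cannot happen in the tracial matrix-valued case, where all high powers are embeddable.

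Section \ref{prelim} collects the background and proves two facts about factors of $F$-transforms. The classification of algebras is proved in Section \ref{algebras}, and free convolution squares are treated in Section \ref{freesquares}. The criteria for embeddability occupy Section \ref{criteria}.

\section{Preliminaries}\label{prelim}

\subsection{Distributions and Their Transforms}

Let $\B\langle X\rangle$ be the $*$-algebra of non-commutative polynomials over $\B$ in one self-adjoint variable. A \emph{generalized distribution} is a completely positive linear map $\sigma:\B\langle X\rangle\to\B$ such that, for some constants $C$ and $R$,
$$\|\sigma(b_0Xb_1\cdots Xb_m)\|\le CR^m\|b_0\|\cdots\|b_m\|.$$
It has the form $\sigma(p)=\langle\xi,p(X)\xi\rangle$ for a representation of $\B\langle X\rangle$ on a Hilbert $\B$-module with $\|X\|\le R$, so it can be applied to resolvents. The unital $\B$-bimodular ones are the \emph{distributions}, and they form the set $\Sigma_0(\B)$. Inner products are linear in the second variable, and a linear map and its matrix amplifications are denoted by the same letter.

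The half-planes $H^\pm(\B)$ consist of the $z\in M_n(\B)$, $n\ge1$, for which $\pm\im z$ is positive and invertible. A \emph{non-commutative function} preserves matrix sizes and respects direct sums and similarities by scalar matrices. On $H^+(\B)$ put
$$G_\sigma(z)=\sigma\big((z-X)^{-1}\big),\qquad F_\mu(z)=G_\mu(z)^{-1}\quad(\mu\in\Sigma_0(\B)).$$
We call the maps $F_\mu$ \emph{$F$-transforms}. The following characterization is due to Williams \cite[Theorem 3.1 and Corollary 3.3]{Wil}, with the representation (c) coming from Popa and Vinnikov \cite{PV}. See also \cite[Section 3]{Jek}, where the last assertion is proved.

\begin{theorem}\label{char}
For an analytic non-commutative self-map $F$ of $H^+(\B)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $F=F_\mu$ for some $\mu\in\Sigma_0(\B)$.
\item The function $w\mapsto F(w^{-1})-w^{-1}$ on $H^-(\B)$ extends to an analytic non-commutative function on a ball $\{\|w\|<r\}$ which commutes with the adjoint and is bounded uniformly in the matrix size.
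\item $F(z)=z-\alpha-G_\sigma(z)$ for a self-adjoint $\alpha\in\B$ and a generalized distribution $\sigma$.
\end{enumerate}
Moreover, if $F_3=F_1\circ F_2$ are analytic non-commutative self-maps of $H^+(\B)$ and two of them are $F$-transforms, then so is the third.
\end{theorem}

Here $\alpha=\mu(X)$ is the mean, and $\sigma=\sigma_\mu$ is unique. Its restriction to $\B$ is the \emph{variance} $\eta_\mu(b)=\mu(XbX)-\alpha b\alpha$. In general $\sigma_\mu(b_0X\cdots Xb_m)$ is a Boolean cumulant. It is a finite linear combination of products of the $b_i$ and of moments of $\mu$ of order at most $m+2$. If $\eta_\mu=0$, then $\sigma_\mu=0$ and $F_\mu$ is a translation; we then call $\mu$ a point mass. Monotone convolution is again defined by $F_{\mu_1\rhd\mu_2}=F_{\mu_1}\circ F_{\mu_2}$.

\begin{lemma}\label{two}
Let $\mu=\mu_1\rhd\mu_2$. Then means and variances add, $\sigma_\mu-\sigma_{\mu_2}$ is a generalized distribution, and
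$$\sigma_\mu(c^*Xb^*bXc)\ge\eta_{\mu_1}\big(c^*\eta_{\mu_2}(b^*b)c\big)\qquad(b,c\in\B).$$
\end{lemma}

\begin{proof}
Write $\alpha_i,\sigma_i,\eta_i$ for the data of $\mu_i$. The map $z\mapsto z-G_{\sigma_1}(F_{\mu_2}(z))$ satisfies Theorem \ref{char}(b), and the extension vanishes at $0$. Hence $G_{\sigma_1}\circ F_{\mu_2}=G_{\sigma'}$ for a generalized distribution $\sigma'$. It follows that $\mu(X)=\alpha_1+\alpha_2$ and $\sigma_\mu=\sigma_2+\sigma'$. With $w=z^{-1}$ and $Y=X+\alpha_2$ we have
$$G_{\sigma_1}(F_{\mu_2}(z))=\sigma_1\big(w+wYw+wYwYw+w\eta_2(w)w\big)+O(\|w\|^4).$$
Compare homogeneous terms, evaluated at matrices $w$ supported on the first superdiagonal. This gives $\sigma'|_\B=\eta_1$ and
$$\sigma'(b_0Xb_1Xb_2)=\sigma_1(b_0Yb_1Yb_2)+\eta_1(b_0\eta_2(b_1)b_2).$$
The inequality follows from the positivity of $\sigma_1$ and $\sigma_2$.
\end{proof}

We also need to recognize factors when neither is known in advance to be an $F$-transform. The averaging in the next proof is an operator version of Rudin's proof of the edge-of-the-wedge theorem \cite{Rud}.

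\begin{proposition}\label{factors}
Let $\B$ be finite-dimensional and $\mu\in\Sigma_0(\B)$. Suppose that $F_\mu=F_1\circ F_2$, where the $F_i$ are analytic non-commutative self-maps of $H^+(\B)$ with $\im F_i(z)\ge\im z$. Then $F_1$ and $F_2$ are $F$-transforms.
\end{proposition}

\begin{proof}
It suffices to verify Theorem \ref{char}(b) for $F_2$. Put $Q(w)=F_2(w^{-1})-w^{-1}$ on $H^-(\B)$ and $Q(w)=Q(w^*)^*$ on $H^+(\B)$. On $H^-(\B)$,
$$0\le\im Q(w)\le\im\big(F_\mu(w^{-1})-w^{-1}\big).$$
Let $R>0$ be an exponential bound for $\sigma_\mu$. The right side tends to zero, locally uniformly, at the self-adjoint matrices of norm less than $1/R$. We use the reflection form of the edge-of-the-wedge theorem \cite{Rud}: a holomorphic function on a wedge, whose imaginary part tends to zero on an open part of the edge, continues across that part by reflection. Thus, at each matrix size, $Q$ is holomorphic near these self-adjoint matrices.

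Fix $0<r<1/R$. For $\|s\|<1$ and $|\lambda|\le1$ let $\Phi(s,\lambda)=r(s+\lambda)(1+\lambda s)^{-1}$. Multiplying out gives
$$(1+\lambda s)^*\,\im\Phi(s,\lambda)\,(1+\lambda s)=r(\im\lambda)(1-s^*s)+r(1-|\lambda|^2)\im s.$$
So if $|\lambda|=1$ or $s=s^*$, then $\Phi(s,\lambda)\in H^\pm(\B)$ whenever $\pm\im\lambda>0$. If $s=s^*$ and $\lambda$ is real, then $\Phi(s,\lambda)$ is self-adjoint of norm at most $r$. Also $\Phi(s,\pm1)=\pm r$. We may therefore define an analytic non-commutative function on $\{\|w\|<r\}$ by
$$E(rs)=\frac1{2\pi}\int_0^{2\pi}Q\big(\Phi(s,e^{i\theta})\big)\,d\theta .$$
For $s=s^*$ the function $\lambda\mapsto Q(\Phi(s,\lambda))$ is holomorphic near the closed unit disc, so $E(rs)=Q(rs)$. Hence $E$ continues $Q$ and commutes with the adjoint.

It remains to bound $E$. Let $\|s\|\le1/2$, let $\lambda\ne\pm1$ be unimodular, and let $\psi$ be a state on $M_n(\B)$. The imaginary part of $f(\zeta)=\psi(Q(\Phi(2\zeta s,\lambda)))$ has one sign on the unit disc. The Herglotz representation gives $|f(1/2)-f(0)|\le2|\im f(0)|$. Since the norm is at most twice the numerical radius,
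$$\|E(rs)\|\le6\max_{|\lambda|=1}\|Q(r\lambda1_\B)\|.$$
This bound does not depend on $n$.
\end{proof}

\subsection{Loewner Chains and Triangular Arrays}

We call $\mu\in\Sigma_0(\B)$ \emph{univalent} if, at every matrix size, $F_\mu$ is biholomorphic onto an open set.

\begin{definition}[\cite{Jek}]
A Loewner chain is a family $(F_{\mu_t})_{0\le t\le T}$, with $\mu_t\in\Sigma_0(\B)$ and $F_{\mu_0}=\id$, such that $\mu_t(X)$ and $\mu_t(X^2)$ are norm continuous in $t$ and $F_{\mu_t}=F_{\mu_s}\circ F_{s,t}$ for $s<t$, where $F_{s,t}$ is an analytic non-commutative self-map of $H^+(\B)$.
\end{definition}

We call $\mu$ \emph{embeddable} if $\mu=\mu_T$ for some Loewner chain. This property is preserved by dilations. It is also preserved by composing $F_\mu$ on either side with a self-adjoint translation, since chains can be concatenated.

An array $\mu_{n,j}\in\Sigma_0(\B)$, $1\le j\le k_n$, will be called \emph{infinitesimal} if
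$$\max_j\|\eta_{\mu_{n,j}}(1)\|\to0 .$$
We say that $\mu$ is an \emph{array limit of order $m$} if, for some infinitesimal array, the row products $\mu_{n,1}\rhd\cdots\rhd\mu_{n,k_n}$ converge to $\mu$ in norm on each polynomial of degree at most $m$. No common exponential bound is assumed.

By Theorem \ref{char} the maps $F_{s,t}$ of a Loewner chain are $F$-transforms, and by Lemma \ref{two} their variances are $\eta_{\mu_t}-\eta_{\mu_s}$. Fine partitions of $[0,T]$ therefore give the following.

\begin{lemma}\label{partition}
An embeddable distribution equals every row product of some infinitesimal array. More generally, if embeddable distributions converge to $\mu$ on each polynomial of degree at most $m$, then $\mu$ is an array limit of order $m$.
\end{lemma}

\subsection{Free Convolution}

The Voiculescu transform $\varphi_\mu(w)=F_\mu^{\langle-1\rangle}(w)-w$ is defined when $\im w$ is large. It equals $\sum_{m\ge1}\kappa_m(w^{-1},\dots,w^{-1})$, where $\kappa_m$ is the $m$th free cumulant, a function of $m-1$ arguments. For $t\ge1$ the power $\mu^{\boxplus t}\in\Sigma_0(\B)$ has cumulants $t\kappa_m$. With $P=F_\mu-\id$, there is by \cite{ABFN} an analytic self-map $\omega$ of $H^+(\B)$ such that
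\begin{equation}\label{sub}
\omega(z)=z+(t-1)P(\omega(z)),\qquad F_{\mu^{\boxplus t}}=F_\mu\circ\omega .
\end{equation}

\begin{theorem}[{\cite{PV}, \cite[Proposition 5.1]{Wil}}]\label{fid}
For $\mu\in\Sigma_0(\B)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\mu$ is $\boxplus$-infinitely divisible.
\item The bimodule map $Xb_1X\cdots b_{m-1}X\mapsto\kappa_m(b_1,\dots,b_{m-1})$ is positive on $p^*p$ for every polynomial $p$ without constant term.
\item $\varphi_\mu$ extends analytically to $H^+(\B)$ with $\im\varphi_\mu\le0$.
\end{enumerate}
\end{theorem}

\subsection{Matrix-Valued Distributions}\label{tuples}

Let $x_1,\dots,x_d$ be self-adjoint elements of a unital C$^*$-algebra with a state $\psi$, and let $h_1,\dots,h_d\in M_k(\C)$ be Hermitian. Then $\sum h_a\otimes x_a$ has a distribution in $\Sigma_0(M_k(\C))$ with respect to $\id\otimes\psi$. It is called \emph{tracial} if $\psi$ can be chosen to be a trace. Free and monotone convolutions of tuples correspond to the same operations on the matrix-valued distributions. In particular, if $x$ has an embeddable scalar distribution, then $h\otimes x$ has an embeddable distribution.

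When the $h_a$ form a basis of the Hermitian matrices, this is a bijection between joint distributions of $k^2$-tuples and $\Sigma_0(M_k(\C))$. Indeed, an algebra containing $M_k(\C)$ unitally is $M_k(\C)\otimes\mathcal A$, and a conditional expectation onto $M_k(\C)$ has the form $\id\otimes\psi$. The moments of each order on the two sides determine each other linearly.

\section{A Classification of the Algebras with the Embedding Property.}\label{algebras}

\begin{theorem}\label{main}
For a unital C$^*$-algebra $\B$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\B=\C$.
\item Every univalent $\mu\in\Sigma_0(\B)$ is embeddable.
\item Every univalent $\mu\in\Sigma_0(\B)$ is an array limit of order four.
\end{enumerate}
If $\B\neq\C$ and $0<\delta<1$, a counterexample to (b) and (c) can be chosen so that $F_\mu-\id$ is bounded by $\delta$ and is $\delta$-Lipschitz at every matrix size.
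\end{theorem}

The proof rests on two lemmas. The first is a fourth moment inequality for array limits. The second produces univalent distributions with no regard for that inequality.

\begin{lemma}\label{fourth}
Let $\mu$ be an array limit of order four. Let $b,c\in\B$ and $\beta,\gamma>0$ satisfy $\eta_\mu(b^*b)\ge\beta1$ and $\eta_\mu(c^*c)\ge\gamma1$. Then
$$\max\big\{\|\sigma_\mu(c^*Xb^*bXc)\|,\ \|\sigma_\mu(b^*Xc^*cXb)\|\big\}\ge\frac{\beta\gamma}4 .$$
\end{lemma}

\begin{proof}
Fix $0<\epsilon<\min\{\beta,\gamma\}/4$. Let $\nu$ be the product of a row of the array. Write $\eta_j$ for the variances of its factors, and $\eta_{\le m}$, $\eta_{>m}$ for their partial sums. In all sufficiently late rows,
$$\eta_\nu(b^*b)\ge\beta-\epsilon,\qquad\eta_\nu(c^*c)\ge\gamma-\epsilon,\qquad\|\eta_j(b^*b)\|,\ \|\eta_j(c^*c)\|\le\epsilon .$$
Let $m$ be the least index for which $\|\eta_{\le m}(c^*c)\|\ge\gamma/2$ or $\|\eta_{\le m}(b^*b)\|\ge\beta/2$.

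Suppose that the first of these holds. By minimality $\|\eta_{\le m}(b^*b)\|\le\beta/2+\epsilon$, so $\eta_{>m}(b^*b)\ge\beta/2-2\epsilon$. Split the row after its $m$th factor and apply Lemma \ref{two}:
$$\sigma_\nu(c^*Xb^*bXc)\ge\eta_{\le m}\big(c^*\eta_{>m}(b^*b)c\big)\ge(\beta/2-2\epsilon)\,\eta_{\le m}(c^*c).$$
The norm of the left side is thus at least $(\beta/2-2\epsilon)\gamma/2$. In the other case the same argument gives $\|\sigma_\nu(b^*Xc^*cXb)\|\ge(\gamma/2-2\epsilon)\beta/2$. Both quantities depend continuously on moments of order at most four. Pass to the limit along the rows, and then let $\epsilon\to0$.
\end{proof}

Fix a smooth, compactly supported probability density $\rho$ on $\R$, and put
$$\hat\rho(s)=\int e^{-ist}\rho(t)\,dt,\qquad L=\int_0^\infty(1+s)|\hat\rho(s)|\,ds<\infty .$$

\begin{lemma}\label{smooth}
Let $\eta:\B\to\B$ be completely positive. There is $\mu\in\Sigma_0(\B)$ with
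$$F_\mu(z)=z-\eta\Big(\int(z-t)^{-1}\rho(t)\,dt\Big).$$
It has variance $\eta$, and $\sigma_\mu(c^*Xb^*bXc)=0$ whenever $bc=0$. At every matrix size, the supremum norm and the Lipschitz constant of $F_\mu-\id$ are at most $L\|\eta(1)\|$. If this number is less than one, $\mu$ is univalent.
\end{lemma}

\begin{proof}
Substituting a real number $t$ for $X$ is a $*$-homomorphism $\B\langle X\rangle\to\B$. So $\sigma(p)=\eta(\int p(t)\rho(t)\,dt)$ is a generalized distribution, and Theorem \ref{char} provides $\mu$ with mean zero and $\sigma_\mu=\sigma$. The two claims about moments are immediate.

For $z,z'\in H^+(\B)$ of the same size and $s\ge0$ we have $\|e^{isz}\|\le1$. Duhamel's formula then gives $\|e^{isz}-e^{isz'}\|\le s\|z-z'\|$. Moreover,
$$\int(z-t)^{-1}\rho(t)\,dt=-i\int_0^\infty e^{isz}\hat\rho(s)\,ds .$$
Since every amplification of $\eta$ has norm $\|\eta(1)\|$, both bounds follow. If $L\|\eta(1)\|<1$, then $F_\mu$ is injective and its derivative is invertible everywhere.
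\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and let $\mu$ be univalent. After a translation, Theorem \ref{bauer} applies. The transforms of the measures $\mu_{s,t}$ extend to matrices through their Nevanlinna representations, and they increase imaginary parts. By Proposition \ref{factors} the $\mu_{0,t}$ lie in $\Sigma_0(\C)$. This proves (b). Lemma \ref{partition} shows that (b) implies (c).

Now let $\B\ne\C$. Some self-adjoint element has two points in its spectrum, so functional calculus gives nonzero positive $b,c\in\B$ with $bc=cb=0$. Choose a state $\psi$ with $\psi(b^2)>0$ and $\psi(c^2)>0$. Apply Lemma \ref{smooth} with
$$\eta(\,\cdot\,)=\frac{\delta}{L}\,\psi(\,\cdot\,)1 .$$
The resulting $\mu$ is univalent and satisfies the stated bounds. The elements $\eta(b^2)$ and $\eta(c^2)$ are strictly positive scalars, while
$$\sigma_\mu(cXb^2Xc)=\sigma_\mu(bXc^2Xb)=0 .$$
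By Lemma \ref{fourth}, $\mu$ is not an array limit of order four.
\end{proof}

A univalent distribution may in fact have no proper factor at all.

\begin{corollary}\label{prime}
For $k\ge2$ there is a univalent $\mu\in\Sigma_0(M_k(\C))$, not a point mass, such that in every factorization $\mu=\mu_1\rhd\mu_2$ one factor is a point mass.
\end{corollary}

\begin{proof}
Take a non-scalar unitary $u$ and apply Lemma \ref{smooth} to $\eta(b)=\epsilon u^*bu$ with $0<\epsilon<1/L$. The Choi matrix of $\eta$ has rank one, so $\eta_{\mu_1}+\eta_{\mu_2}=\eta$ forces $\eta_{\mu_i}=\lambda_i\eta$ with $\lambda_i\ge0$. Choose a projection $c$ with $(1-c)uc\ne0$ and put $b=1-c$. Lemma \ref{two} gives
$$0=\sigma_\mu(cXbXc)\ge\lambda_1\lambda_2\epsilon^2(bucu)^*(bucu).$$
Hence $\lambda_1\lambda_2=0$.
\end{proof}

\section{A Classification Theorem for Free Convolution Squares.}\label{freesquares}

The free convolution square of the symmetric Bernoulli law is the arcsine law. Its transform is a slit map, the basic example in Loewner theory. Belinschi, Popa and Vinnikov \cite{BPV} studied operator-valued versions of this identity. We consider the analogue in $d$ variables of a two-point law, namely a tuple whose GNS space has the smallest possible dimension.

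\begin{theorem}\label{squares}
Let $x_1,\dots,x_d$ be self-adjoint operators on a Hilbert space of dimension $d+1$, and let $\psi$ be the state given by a unit vector $\Omega$. Assume that $\psi(x_a)=0$ and $\psi(x_ax_b)=\delta_{ab}/2$. Let $h_1,\dots,h_d\in M_k(\C)$ be linearly independent Hermitian matrices, and let $\mu$ be the distribution of $\sum h_a\otimes x_a$. Then $\mu\boxplus\mu$ is univalent, and the following are equivalent.
\begin{enumerate}[(a)]
\item $d=1$.
\item $\mu\boxplus\mu$ is embeddable.
\item $\mu\boxplus\mu$ is an array limit of order six.
\end{enumerate}
\end{theorem}

Univalence holds in much greater generality. It follows from a contraction estimate of a kind familiar in subordination theory; compare \cite{Bel}.

\begin{proposition}\label{powers}
For any unital C$^*$-algebra $\B$, any $\mu\in\Sigma_0(\B)$ and any $t\ge2$, the distribution $\mu^{\boxplus t}$ is univalent.
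\end{proposition}

\begin{proof}
We use \eqref{sub} and write $\sigma=\sigma_\mu$. For $z,z'\in H^+(\B)$ of the same size, let $w=\omega(z)$ and $w'=\omega(z')$, with imaginary parts $y$ and $y'$. Define
$$D(h)=\sigma\big((w-X)^{-1}h(w'-X)^{-1}\big),\qquad|h|=\|y^{-1/2}h\,y'^{-1/2}\| .$$
The resolvent identity gives $P(w)-P(w')=D(w-w')$ and
$$\im P(w)=\sigma\big((w-X)^{-1}y(w^*-X)^{-1}\big),$$
$$\im P(w')=\sigma\big((w'^*-X)^{-1}y'(w'-X)^{-1}\big).$$
We have $(t-1)\im P(w)=y-\im z$, and $\im z$ is positive and invertible. So there is $\theta<1$ with $(t-1)\im P(w)\le\theta y$ and, likewise, $(t-1)\im P(w')\le\theta y'$. The Cauchy--Schwarz inequality in the Hilbert module of $\sigma$ yields
\begin{align*}
|D(h)|&\le\|y^{-1/2}\im P(w)\,y^{-1/2}\|^{1/2}\,|h|\,\|y'^{-1/2}\im P(w')\,y'^{-1/2}\|^{1/2}\\
&\le\frac{\theta}{t-1}|h| .
\end{align*}
As $t\ge2$, both $\id+D$ and $\id-(t-1)D$ are invertible. By \eqref{sub},
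$$F_{\mu^{\boxplus t}}(z)-F_{\mu^{\boxplus t}}(z')=(\id+D)\big(\id-(t-1)D\big)^{-1}(z-z').$$
This proves injectivity. For $z'=z$ the same invertible operator is the derivative at $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
Univalence is Proposition \ref{powers}. If $d=1$, the scalar distribution of the sum of two free copies of $x_1$ is univalent, hence embeddable. Tensoring with $h_1$ gives (b). By Lemma \ref{partition}, (b) implies (c).

Assume (c). We compute the norms of certain polynomials of degrees two and three, first in the free sum and then along the array. Put $e_b=\sqrt2\,x_b\Omega$. The vectors $\Omega,e_1,\dots,e_d$ form an orthonormal basis, so there are constants $L^a_{cb}$ with
$$x_ae_b=\tfrac1{\sqrt2}\delta_{ab}\Omega+\sum_cL^a_{cb}e_c .$$
In non-commuting indeterminates $Z_1,\dots,Z_d$ define
$$q_{ab}=Z_aZ_b-\sum_cL^a_{cb}Z_c-\delta_{ab},\qquad
p_b=\sum_aZ_aq_{ab}-\sum_{a,c}L^a_{ca}q_{cb}-\frac d2Z_b .$$

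\emph{Step 1: the free sum.} Let $u_a=x_a+x_a'$ on the free product Hilbert space, where $x'$ is a free copy of $x$. For a nonempty word $I=i_1i_2\cdots i_m$ put
$$f_I=\tfrac1{\sqrt2}\big(e_{i_1}\otimes e'_{i_2}\otimes e_{i_3}\otimes\cdots+e'_{i_1}\otimes e_{i_2}\otimes e'_{i_3}\otimes\cdots\big).$$
These vectors are orthonormal. From the definition of the free product, for nonempty $I$,
\begin{gather*}
u_a\Omega=f_a,\qquad u_af_b=\tfrac1{\sqrt2}f_{ab}+\sum_cL^a_{cb}f_c+\delta_{ab}\Omega,\\
u_af_{bI}=\tfrac1{\sqrt2}f_{abI}+\sum_cL^a_{cb}f_{cI}+\tfrac1{\sqrt2}\delta_{ab}f_I .
\end{gather*}
Hence $q_{ab}(u)\Omega=f_{ab}/\sqrt2$ and $p_b(u)\Omega=\frac12\sum_af_{aab}$. Therefore
\begin{equation}\label{target}
\sum_{a,b}\|q_{ab}(u)\Omega\|^2=\frac{d^2}2,\qquad\sum_b\|p_b(u)\Omega\|^2=\frac{d^2}4 .
\end{equation}

\emph{Step 2: the array.} Extend $h_1,\dots,h_d$ to a basis of the Hermitian matrices and keep the first $d$ coordinates of each entry of the array, as in Subsection \ref{tuples}. We obtain an infinitesimal array of $d$-tuples whose monotone sums converge to $u$ in joint moments of order at most six. The means of these sums tend to zero, so the centered sums $s=(s_1,\dots,s_d)$ converge as well. We suppress the row index, and $o(1)$ refers to the limit along the rows. In the rest of this proof, $i,j,k$ label the entries of a row.

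Let the $j$th tuple act on $\C\Omega_j\oplus K_j$, and let $\xi_a^j$ be the $K_j$-component of the image of $\Omega_j$ under its $a$th coordinate. The monotone sum acts on Muraki's product space \cite{Mur}
$$\C\Omega\oplus\bigoplus_{m\ge1}\ \bigoplus_{j_1>\cdots>j_m}K_{j_1}\otimes\cdots\otimes K_{j_m}.$$
We call $m$ the degree. Put $K=\bigoplus K_j$ and $\xi_a=\sum_j\xi_a^j$. For $\zeta,\zeta',\zeta''\in K$, with components indicated by superscripts, write
$$\zeta\odot\zeta'=\sum_{j>k}\zeta^j\otimes\zeta'^k,\qquad\zeta\odot\zeta'\odot\zeta''=\sum_{i>j>k}\zeta^i\otimes\zeta'^j\otimes\zeta''^k .$$
Let $y_a$ be the self-adjoint operator on $K$ that acts on $K_j$ as the compression of the $a$th coordinate of the $j$th tuple, minus the sum of the means of the $a$th coordinates of the first $j$ tuples. Then
\begin{align*}
s_a\Omega&=\xi_a,\\
s_a\zeta&=\langle\xi_a,\zeta\rangle\Omega+y_a\zeta+\xi_a\odot\zeta,\\
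s_a(\zeta\odot\zeta')&=\sum_{j>k}\langle\xi_a^j,\zeta^j\rangle\zeta'^k+(y_a\zeta)\odot\zeta'+\xi_a\odot\zeta\odot\zeta' .
\end{align*}
Let $C^j=(\langle\xi^j_a,\xi^j_b\rangle)_{a,b}$ be the covariance matrices, and set
$$v_j=\Tr C^j,\qquad S_k=\sum_{j>k}C^j,\qquad\tau_k=\Tr S_k .$$
Then $S_0\to1_d$ and $\max v_j\to0$. For continuous $f$, the Riemann sums $\sum_kf(\tau_k)v_k$ thus converge to $\int_0^df(\tau)\,d\tau$.

\emph{Step 3: fourth moments.} With $r_{ab}=y_a\xi_b-\sum_cL^a_{cb}\xi_c$,
$$q_{ab}(s)\Omega=o(1)\Omega+r_{ab}+\xi_a\odot\xi_b .$$
Here $\sum_{a,b}\|\xi_a\odot\xi_b\|^2=\sum_{j>k}v_jv_k\to d^2/2$. By \eqref{target} it follows that $r_{ab}\to0$. In particular the norms $\|y_a\xi_b\|$ stay bounded.

\emph{Step 4: sixth moments.} The component of $p_b(s)\Omega$ of degree one is
$$w_b+\sum_ay_ar_{ab}+o(1),\qquad\text{where }w_b=\sum_k(\tau_k-d/2)\,\xi_b^k .$$
The vectors $w_b$ are bounded. So are the $y_aw_b$, because $y_a$ preserves each $K_k$ and the $\tau_k$ are bounded. Thus $\langle w_b,y_ar_{ab}\rangle=\langle y_aw_b,r_{ab}\rangle\to0$. Up to $o(1)$, the squared norms of the degree one components therefore sum to at least
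\begin{equation}\label{deg1}
\sum_b\|w_b\|^2=\sum_k(\tau_k-d/2)^2v_k\longrightarrow\frac{d^3}{12}.
\end{equation}

The component of degree three is $\sum_a\xi_a\odot\xi_a\odot\xi_b$. For $d\times d$ matrices put $[A,A']=\sum_{a,b}A_{ab}A'_{ab}=\Tr(AA'^{\mathsf T})$. This symmetric bilinear form satisfies $0\le[A,A']\le\Tr A\,\Tr A'$ for positive $A$ and $A'$. The squared norms of the degree three components sum to
$$\sum_{i>j>k}[C^i,C^j]\,v_k=\frac12\sum_k[S_k,S_k]\,v_k+o(1).$$
Since $[S_0-S_k,S_0-S_k]\ge0$, we have $[S_k,S_k]\ge2\tau_k-d+o(1)$ uniformly in $k$. Also $[S_k,S_k]\ge0$. The lower limit of the last display is therefore at least
\begin{equation}\label{deg3}
\int_{d/2}^d(\tau-d/2)\,d\tau=\frac{d^2}8 .
\end{equation}
Components of different degrees are orthogonal. Comparing \eqref{deg1} and \eqref{deg3} with \eqref{target} gives
$$\frac{d^3}{12}+\frac{d^2}8\le\frac{d^2}4 ,$$
that is, $d\le3/2$. This proves (a).
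\end{proof}

\begin{corollary}\label{tracial}
The distribution of \eqref{example} is tracial and univalent. No distribution over $M_2(\C)$ whose moments of order at most six are sufficiently close to those of \eqref{example} is embeddable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{squares} on $\ell^2(\mathbb Z_3)$ with $x_1=\re u$, $x_2=\im u$, $h_1=e_{12}+e_{21}$ and $h_2=ie_{12}-ie_{21}$. The distribution of \eqref{example} is $\mu\boxplus\mu$, and $d=2$. The second statement follows from Lemma \ref{partition}.
\end{proof}

\section{Criteria for Embeddability.}\label{criteria}

We begin with the operator-valued form of Theorem \ref{fhs}. Weak convergence of measures is pointwise convergence of their transforms, and we use that mode of convergence here. No convergence of moments is assumed.

\begin{theorem}\label{khintchine}
Let $\B$ be finite-dimensional. Then $\mu\in\Sigma_0(\B)$ is embeddable if and only if there is an infinitesimal array with $F_{\mu_{n,1}}\circ\cdots\circ F_{\mu_{n,k_n}}\to F_\mu$ pointwise on $H^+(\B)$.
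\end{theorem}

\begin{proof}
Necessity is Lemma \ref{partition}. For the converse, fix a faithful tracial state $\tr$ on $\B$ and put $T=\tr\im(F_\mu(i)-i)$. If $T=0$, then $\mu$ is a point mass, so assume $T>0$. For $0\le j\le l\le k_n$ let $F^n_{j,l}=F_{\mu_{n,j+1}}\circ\cdots\circ F_{\mu_{n,l}}$, and write $F^n_{j,k_n}(i)=x_{n,j}+iy_{n,j}$ with $x_{n,j},y_{n,j}$ self-adjoint. By Theorem \ref{char}(c),
$$y_{n,k_n}=1,\qquad0\le y_{n,j-1}-y_{n,j}\le\|\eta_{\mu_{n,j}}(1)\| .$$
So we can choose indices $j_n(t)$, nondecreasing in $t\in[0,T]$, with $j_n(0)=0$, $j_n(T)=k_n$ and $\tr(y_{n,j_n(t)}-1)\to T-t$.

The maps $z\mapsto F^n_{j,l}(z+x_{n,l})-x_{n,j}$ increase imaginary parts and send $iy_{n,l}$ to $iy_{n,j}$. These points stay in a compact subset of the half-plane, so the maps form a locally bounded family at each matrix size. Take $j=j_n(s)$ and $l=j_n(t)$, and pass to locally uniform limits along one fixed free ultrafilter. We obtain analytic non-commutative maps $F_{s,t}$ with
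$$\im F_{s,t}(z)\ge\im z,\qquad F_{r,s}\circ F_{s,t}=F_{r,t},\qquad F_{0,0}=\id,$$
$$F_{0,T}=F_\mu-\re F_\mu(i),\qquad\re F_{t,T}(i)=0,\qquad\tr\im(F_{t,T}(i)-i)=T-t .$$
By Proposition \ref{factors}, $F_{0,t}$ and $F_{t,T}$ are $F$-transforms, and then so is every $F_{s,t}$.

Write $F_{t,T}(z)=z-\alpha_t-G_{\sigma_t}(z)$. For $s<t$, Lemma \ref{two} shows that $\sigma'=\sigma_s-\sigma_t$ is a generalized distribution dominated by $\sigma_\mu$. If $R$ is an exponential bound for $\sigma_\mu$, the spectral measure of $X$ under $\tr\circ\sigma'$ is therefore supported in $[-R,R]$. Hence
$$t-s=\tr\sigma'\big((1+X^2)^{-1}\big)\ge\frac{\tr\sigma'(1)}{1+R^2}.$$
So $\sigma_t(1)$ is Lipschitz in $t$. The same holds for $\alpha_t=-\re G_{\sigma_t}(i)$, since $\|G_{\sigma'}(i)\|\le\|\sigma'(1)\|$. As means and variances add, $(F_{0,t})$ is a Loewner chain. It ends at a translate of $F_\mu$, so $\mu$ is embeddable.
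\end{proof}

Thus, over finite-dimensional algebras, the counterexamples of Sections \ref{algebras} and \ref{freesquares} are not limits of infinitesimal arrays in this sense either.

A nonzero generalized distribution $\sigma$ is \emph{pure} if every generalized distribution $\sigma'$ for which $\sigma-\sigma'$ is completely positive is a scalar multiple of $\sigma$. Over $\C$ this means that $\sigma$ is supported at one point. Over $M_k(\C)$ it holds whenever $\sigma$ is a compression of an irreducible representation, by Arveson's Radon--Nikodym theorem \cite{Arv}.

\begin{proposition}\label{pure}
Let $\B$ be any unital C$^*$-algebra, and let $\mu\in\Sigma_0(\B)$ with $\sigma_\mu$ pure. Then $\mu$ is embeddable if and only if it is $\boxplus$-infinitely divisible.
\end{proposition}

\begin{proof}
A free convolution semigroup gives a Loewner chain \cite{Jek}, which proves one direction. Conversely, let $\mu=\mu_T$ belong to a chain. Put $P=F_\mu-\id$ and $P_s=F_{\mu_s}-\id$, and define $\nu_\lambda\in\Sigma_0(\B)$ for $0\le\lambda\le1$ by $F_{\nu_\lambda}=\id+\lambda P$. By Lemma \ref{two} and purity,
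$$F_{s,T}=F_{\nu_\lambda}+c$$
for some $\lambda=\lambda(s)\in[0,1]$ and some self-adjoint $c=c(s)$. The variance is continuous, so $\lambda$ takes every value in $(0,1)$. For such a value, $F_\mu=F_{\mu_s}\circ F_{s,T}$ reads
$$(1-\lambda)P(z)=c+P_s(F_{\nu_\lambda}(z)+c).$$
Since $\varphi_{\nu_\lambda}(F_{\nu_\lambda}(z))=-\lambda P(z)$, we obtain
$$\varphi_{\nu_\lambda}(w)=-\frac\lambda{1-\lambda}\big(c+P_s(w+c)\big).$$
The right side is analytic on all of $H^+(\B)$ and has nonpositive imaginary part. So $\nu_\lambda$ is $\boxplus$-infinitely divisible, by Theorem \ref{fid}. Its free cumulants are polynomials in $\lambda$, so condition (b) of that theorem passes to the limit $\nu_1=\mu$.
\end{proof}

\begin{corollary}\label{bernoulli}
For $a\in M_k(\C)$ let $\beta_a$ be the distribution with $F_{\beta_a}(z)=z-a^*z^{-1}a$, and let $t\ge2$. Then $\beta_a^{\boxplus t}$ is univalent. It is embeddable if and only if $a$ is a scalar multiple of a Hermitian matrix.
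\end{corollary}

\begin{proof}
Univalence is Proposition \ref{powers}. If $a=e^{i\theta}h$ with $h$ Hermitian, then $\beta_a$ is the distribution of $h\otimes x$ for a symmetric Bernoulli variable $x$. Embeddability then follows from the scalar case.

Otherwise $a$ and $a^*$ are linearly independent. Let $S$ be the shift on $\ell^2(\mathbb N_0)$, and put
$$J=\sqrt{t-1}\,(a\otimes S+a^*\otimes S^*).$$
By the Schur complement formula, the corner of $(z-J)^{-1}$ at the basis vector $\delta_0$ solves $g=(z-(t-1)a^*ga)^{-1}$. By \eqref{sub}, so does $\omega(z)^{-1}$. Both have norm at most $\|(\im z)^{-1}\|$, and any two solutions satisfy $g-g'=(t-1)ga^*(g-g')ag'$. They therefore agree for large $\im z$, hence everywhere. As $F_{\beta_a^{\boxplus t}}(z)=z-ta^*\omega(z)^{-1}a$, we get
$$\sigma_{\beta_a^{\boxplus t}}(p)=tV^*p(J)V,\qquad V\zeta=a\zeta\otimes\delta_0 .$$
An operator commuting with $M_k(\C)\otimes1$ and $J$ has the form $1\otimes A$, where $a\otimes[A,S]+a^*\otimes[A,S^*]=0$. So $A$ commutes with $S$ and $S^*$, and is scalar. Thus $\sigma_{\beta_a^{\boxplus t}}$ is pure.

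With $\eta(b)=a^*ba$ we have $\beta_a(Xb_1Xb_2Xb_3X)=\eta(b_1)b_2\eta(b_3)$. The fourth free cumulant of $\beta_a^{\boxplus t}$ is therefore $-t\eta(b_1\eta(b_2)b_3)$. At $(a,1,a^*)$ it equals $-t(aa^*a)^*(aa^*a)$, which violates Theorem \ref{fid}(b). Now apply Proposition \ref{pure}.
\end{proof}

Tracial distributions behave differently. The next result is an analogue for Loewner chains of the superconvergence phenomenon of Bercovici and Voiculescu \cite{BV}. The chain that we construct consists of dilations, as in the scalar theory of monotone selfdecomposability \cite{FHS}.

\begin{theorem}\label{high}
Let $x_1,\dots,x_d$ be self-adjoint elements of a C$^*$-probability space with invertible covariance matrix. There is $t_0$ such that, for all Hermitian $h_1,\dots,h_d\in M_k(\C)$ and all $t\ge t_0$, the $t$th free convolution power of the distribution of $\sum h_i\otimes x_i$ is embeddable. In particular, if $\mu\in\Sigma_0(M_k(\C))$ is tracial, then $\mu^{\boxplus t}$ is embeddable for all large $t$.
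\end{theorem}

\begin{proof}
For a trace the covariance matrix is real, and an element of variance zero is constant in the GNS representation. A real linear change of variables and a translation therefore reduce the last assertion to the first.

We may assume that the $x_i$ are centered, with covariance $C\ge\delta1_d$ for some $\delta>0$. Their free cumulants of order $m$ are bounded by $K^m$ for some $K$. Let $\psi$ be the joint distribution obtained by taking the $t$th free convolution power and dilating by $t^{-1/2}$. We regard it as a state on $\C\langle Z_1,\dots,Z_d\rangle$ and put $\|p\|^2=\psi(p^*p)$. Its free cumulants, indexed by words, satisfy
$$\kappa(i)=0,\qquad\kappa(ij)=C_{ij},\qquad|\kappa(I)|\le K^2\theta^{|I|-2},\quad\text{where }\theta=K/\sqrt t .$$

\emph{Step 1: a quadratic form.} Slicing Voiculescu's free difference quotients by $\psi$ gives the degree-lowering operators
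$$T_i(Z_{i_1}\cdots Z_{i_m})=\sum_{l:\,i_l=i}Z_{i_1}\cdots Z_{i_{l-1}}\,\psi(Z_{i_{l+1}}\cdots Z_{i_m}).$$
For a word $I=i_1\cdots i_l$ let $T_I=T_{i_1}\cdots T_{i_l}$, and let $I^*$ be the reversed word. Call a function $c$ on words of length at least two \emph{admissible} if
$$c(ij)=C_{ij},\qquad c(I^*)=\overline{c(I)},\qquad|c(I)|\le\tfrac12|I|\,K^2\theta^{|I|-2}.$$
For a $d$-tuple $q=(q_i)$ of polynomials put $|q|^2=\sum\|q_i\|^2$ and
$$Q_c(q)=\sum_{i,j}\sum_{I,J}c(iI^*Jj)\,\psi\big((T_Iq_i)^*\,T_Jq_j\big).$$
The words $I$ and $J$ may be empty, and the sum is finite and real. We have
\begin{equation}\label{recursion}
\|p\|^2=|\psi(p)|^2+Q_\kappa(T_1p,\dots,T_dp).
\end{equation}
To see this, expand $\psi(p^*p')$ over non-crossing partitions \cite{NS} for monomials $p$ and $p'$. The partitions in which no block meets both $p^*$ and $p'$ contribute $\overline{\psi(p)}\psi(p')$. In the others, fix the outermost block that meets both, with letters $iI^*$ in $p^*$ and $Jj$ in $p'$. Summing over the partitions of the intervals left by this block gives $\kappa(iI^*Jj)\,\psi((T_IT_ip)^*T_JT_jp')$.

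\emph{Step 2: positivity.} Let $M=2/\delta$, and take $t$ so large that
$$dK^2\sum_{m\ge1}\frac{(m+1)(m+2)}2\big(\theta\sqrt{dM}\big)^m\le\frac\delta2 .$$
Suppose that $\sum_i\|T_ip\|^2\le M\|p\|^2$ for all $p$ of degree at most $N$. This is true for $N=0$. If the $q_i$ have degree at most $N$, iteration and the Cauchy--Schwarz inequality give
$$\sum_i\sum_{|I|=l}\|T_Iq_i\|\le\sqrt d\,(dM)^{l/2}|q| .$$
Let $c$ be admissible. The terms of $Q_c(q)$ with $I$ and $J$ empty add up to at least $\delta|q|^2$. Grouping the others by $m=|I|+|J|$ bounds their total modulus by $\frac\delta2|q|^2$. Hence
\begin{equation}\label{coercive}
Q_c(q)\ge\tfrac\delta2|q|^2 .
\end{equation}
For $c=\kappa$, this and \eqref{recursion} extend our supposition to degree $N+1$. By induction, \eqref{coercive} holds for every $q$ and every admissible $c$.

\emph{Step 3: the chain.} Let $\nu_s$ be the distribution of $s\sum h_i\otimes Z_i$ under $\id\otimes\psi$, and fix $0\le s<1$. For large $\im z$,
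\begin{equation}\label{increment}
F_{\nu_s}^{\langle-1\rangle}(F_{\nu_1}(z))=z-(\varphi_{\nu_1}-\varphi_{\nu_s})(F_{\nu_1}(z)).
\end{equation}
Insert the moment series of $F_{\nu_1}(z)^{-1}=G_{\nu_1}(z)$ into the cumulant series. The term subtracted in \eqref{increment} becomes
$$\sum_{m\ge2}\ \sum_{i_1,\dots,i_m}\beta(Z_{i_1}\cdots Z_{i_m})\,h_{i_1}z^{-1}h_{i_2}\cdots z^{-1}h_{i_m}.$$
Here $\beta(Z_{i_1}\cdots Z_{i_m})$ is a sum over the sets $V\subset\{1,\dots,m\}$ containing $1$ and $m$. The summand is $(1-s^{|V|})$ times the cumulant of the letters in $V$, times the $\psi$-moments of the gaps of $V$. In particular $\beta$ grows at most exponentially.

The function $c(I)=(1-s^{|I|})(1-s^2)^{-1}\kappa(I)$ is admissible, because $1-s^m\le\frac m2(1-s^2)$ for $m\ge2$. For $p=\sum q_jZ_j$, the bookkeeping used for \eqref{recursion} gives
$$\beta(p^*p)=(1-s^2)Q_c(q)\ge0 .$$
Apply the GNS construction to this form on polynomials without constant term. It yields vectors $\xi_i$ and self-adjoint operators $y_i$, bounded because of the exponential estimate, with $\beta(Z_ipZ_j)=\langle\xi_i,p(y)\xi_j\rangle$. Put $W=\sum h_j\otimes\xi_j$ and $\sigma(p)=W^*p(\sum h_i\otimes y_i)W$. Then \eqref{increment} equals $z-G_\sigma(z)$, which is an $F$-transform by Theorem \ref{char}.

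By analytic continuation, $F_{\nu_1}$ is $F_{\nu_s}$ composed with this $F$-transform. Dilating gives the same relation between $F_{\nu_{s'}}$ and $F_{\nu_s}$ whenever $s<s'\le1$. Thus $(F_{\nu_s})_{0\le s\le1}$ is a Loewner chain, and a dilation by $\sqrt t$ finishes the proof.
\end{proof}

\end{document}
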